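\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\nxt}{next}

\title{Two School Districts: Deferred Acceptance\\ Can Leave Almost Everyone Worse Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
In one school district, Deferred Acceptance is stable and weakly Pareto dominates every equilibrium that sophisticated students can reach under the Boston Mechanism. We show that in the two-district model of \citet{GYZ}, both guarantees fail on a large scale in typical large markets, although all students rank schools truthfully. Take $n$ students who may choose their district, $n+m$ seats with $1\le m\le n/\mathrm{polylog}\,n$, and uniformly random complete preferences and priorities. With high probability, Deferred Acceptance has a strict equilibrium in which \emph{all but $o(n)$ students} are worse off than in any given equilibrium of the Boston Mechanism, and about half of the students have justified envy. The average rank in the worst equilibrium is $n/m$ up to polylogarithmic factors, against $O(\log(n/m))$ in every stable matching. Instability also survives short lists and limited mobility. If each district has more seats than residents who cannot leave it, then with lists of a large constant length, some equilibrium denies a constant fraction of the students a first choice that every stable matching gives them.
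\end{abstract}
\end{titlepage}

\section{Introduction}

The Deferred Acceptance mechanism (\citealp{GS}; henceforth, DA) has been the standard recommendation of market designers to school districts since the work of \citet{AS}. It makes truthful reporting a dominant strategy, and its outcome is stable: no student loses a seat that she wants to a student of lower priority. It also has a welfare argument in its favor. \citet{ES} show that when students strategize, the equilibrium outcomes of its main rival, the Boston Mechanism (henceforth, BM), are the stable matchings. Since DA selects the best of these for every student, a switch from BM to DA harms nobody.

The theory of large markets makes these predictions sharp. In a large random market the stable matching is essentially unique, both when preference lists are short \citep{IM,KP} and when there is even one more seat than there are students \citep{AKL}. In the latter case, the average student obtains a school of logarithmic rank.

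All of this concerns a single match. \citet{GYZ} observe that neighboring districts run separate matches and that some families choose among them. In the model that they introduce, the equity results of \citet{PS} can fail. They also notice that an equilibrium can contain a blocking pair: a student may stay out of a DA district because her arrival would start a cycle of rejections that ends with her own. However, any fixed configuration containing such a cycle is expected to occur only a bounded number of times in their random markets. Together with the large-market theory, this suggests a reassuring picture, in which students who can move freely between DA districts reproduce the outcome of one merged match, up to a vanishing fraction of exceptions. If so, it would be harmless to design and evaluate each district's mechanism in isolation.

We prove that this picture is wrong. Our first main result concerns uniformly random markets with complete lists, free choice between two districts, $n$ students, and $m$ spare seats, where $m$ may be anything from $1$ to $n/\mathrm{polylog}\,n$. With high probability, DA has a strict equilibrium that all but $o(n)$ students like less than any given equilibrium of BM. This holds for every mix of sincere and sophisticated students, so the ranking of \citet{ES} is reversed for almost the entire population. About half of the students belong to blocking pairs. We also determine how much can be lost. Up to polylogarithmic factors, every average rank between $1$ and $n/m$ arises in some equilibrium, and no larger one does. With one spare seat, for instance, a merged match has average rank $O(\log n)$, whereas two districts can have average rank $n/\mathrm{polylog}\,n$.

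Our second main result concerns the random model of \citet{GYZ} itself, in which lists have constant length and most students may be unable to leave their district. Suppose only that each district has more seats than residents who are confined to it. If the constant list length is large enough, then with high probability some equilibrium has linearly many blocking pairs, and differs from every stable matching on linearly many students. Short rejection cycles are indeed rare, but a single long cycle can protect linearly many blocking pairs at once.

Both results have the same cause. The large-market theorems describe a random population, and the population of a district is not random: it is selected in equilibrium from exponentially many possibilities. Some of these populations have stable matchings that are far apart. In such a district, the enrolled students receive the student-optimal stable matching, while a newcomer has to beat the admission cutoffs of the school-optimal one. This gap keeps students from moving.

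Our results have limits. They show that bad equilibria exist, and a good equilibrium always exists as well (Proposition~\ref{prop:benchmark}). In particular, they do not address the conjecture at the end of \citet{GYZ}, which concerns comparisons that hold across all equilibria. Like that paper, we assume complete information. Finally, the exponents of the logarithms in our first result are large and the constant in the second is small, so neither is a numerical prediction for a particular city.

After discussing related work, we set up the model in Section~\ref{sec:model}. Section~\ref{sec:welfare} proves the result on welfare, and Section~\ref{sec:stability} the result on stability with short lists. Section~\ref{sec:discussion} discusses implications and open questions.

\subsection{Related Work}

The closest paper is \citet{GYZ}, from which we take the model and the observation that a rejection cycle can deter entry. The blocking pairs that we construct are, in their terminology, incentive-compatible blocking pairs. Their large-market results count isolated copies of a fixed example, whereas our constructions involve linearly many students who depend on one another. \citet{Ortega18} and \citet{KAO} study the gains from merging random markets whose populations are given exogenously.

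It is well known that games built on DA can have unstable equilibria in particular instances; see \citet{HK} for caps on the length of reported lists, and \citet{Bando} for equilibria that improve on the student-optimal stable matching. Claims that defeat themselves through a rejection chain also underlie the essential stability of \citet{TDK}. For large markets with a fixed number of growing schools, \citet{FGH} and \citet{ACH} give conditions under which equilibrium outcomes are asymptotically stable. To our knowledge, it was not known that equilibria with truthful rankings can be far from stable in uniformly random markets.

Small cores were documented by \citet{RP} and explained by \citet{IM}, \citet{KP}, and \citet{AKL}. Known sources of large cores include an exactly balanced market \citep{Pittel}, contractual terms \citep{BHRSS}, and localized preferences \citep{RY}. In our setting, the market as a whole has a small core, and the students' own choices produce large cores within districts. \citet{Ortega26} shows that in one exactly balanced district, BM has an equilibrium of nearly linear average rank, while the average rank under DA is logarithmic. With two districts and one spare seat, we find that DA is the mechanism with such an equilibrium. Earlier welfare arguments for BM in equilibrium, such as that of \citet{ACY}, rely on coarse priorities and cardinal utilities, which we do not use.

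Technically, we borrow the coupon-collector analysis of \citet{Wilson}, deferred decisions as in \citet{KMP}, and the representation of preferences by uniform random variables from \citet{Pittel}. The cycles in Section~\ref{sec:stability} are rotations in the sense of \citet{IL}. We find them by depth-first search, as is done for long paths in random graphs \citep{AKS,KS}. The estimates in Appendix~\ref{app:stability} are two-district versions of calculations in \citet{KMQ} and \citet{Arnosti}.

\section{Model}\label{sec:model}

\subsection{Standard Concepts}

There are finite sets of students and of schools, and each school has one seat. Each student has a strict preference ordering over the schools that she finds acceptable, and each school has a strict priority ordering over the students. For a matching $\mu$, we write $\mu(i)$ for the school of student $i$ and $\mu(s)$ for the student at school $s$. A pair $(i,s)$ \emph{blocks} $\mu$ if $i$ prefers $s$ to $\mu(i)$, and either $s$ is vacant or $i$ has priority over $\mu(s)$. A matching of students to acceptable schools is \emph{stable} if no pair blocks it. The \emph{rank} of a student's first choice is $1$, that of her second choice is $2$, and so on.

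Under both mechanisms, students apply down their submitted lists. Under DA, each school holds its best applicant so far and rejects the others. Under BM, every student not yet accepted applies in round $t$ to the $t$th school on her list, and each free school that has applicants permanently accepts the best of them. We use three classical facts \citep[see][]{RS}:
\begin{enumerate}
\item[(F1)] Whichever side proposes, and in whatever order, DA produces the stable matching that is best for every proposer and worst for every receiver.
\item[(F2)] All stable matchings assign the same students and fill the same schools.
\item[(F3)] Under student-proposing DA, no student gains by misreporting.
\end{enumerate}

\subsection{Multi-District School Choice}

We follow \citet{GYZ}. The schools are partitioned into two \emph{districts}, $L$ and $R$, and each student resides in one of them. A \emph{constrained} student must enroll at home, and an \emph{unconstrained} student may enroll in either district. A school is \emph{available} to a student if she may enroll in its district. Each district runs its mechanism on its own schools and the students who enroll in it. A \emph{sincere} student reports her true ranking of the schools of that district. A \emph{sophisticated} student does the same under DA, and may report any list under BM.

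In an \emph{equilibrium}, no student can obtain a better outcome by changing the choices open to her, and unassigned students enroll at home. We speak of a \emph{DA equilibrium} or a \emph{BM equilibrium} when both districts use that mechanism. Under DA the only choice is where to enroll, so sophistication plays no role. A DA equilibrium is \emph{strict} if every unconstrained student would be strictly worse off in the other district.

The \emph{merged market} contains all students and schools, with each list restricted to available schools. Unless we say otherwise, stability and blocking refer to this market. Given the students' enrollments, a matching is \emph{locally stable} if it is the union of a stable matching of each district with its enrolled students. The outcome of DA is thus the student-optimal locally stable matching.

\subsection{Equilibria and Stable Matchings}

We certify equilibria by two locally stable matchings. One guarantees what students get by staying, and the other limits what they get by moving.

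\begin{lemma}\label{lem:certificate}
Fix the enrollments. Let $\mu_0$ and $\sigma$ be locally stable, and suppose that the students unassigned in $\mu_0$ enroll at home. Suppose also that whenever a student $i$ prefers to $\mu_0(i)$ an available school $s$ outside her district of enrollment, $\sigma$ fills $s$ with a student who has priority over $i$. Then the enrollments form a DA equilibrium, and every student weakly prefers its outcome to $\mu_0$.
\end{lemma}

\begin{proof}
By (F1) and (F2), the outcome is weakly better than $\mu_0$ and leaves the same students unassigned. Suppose that $i$ gains by moving, and obtains $s$. The resulting matching of her new district remains stable if her list is cut down to $s$ alone. With that list, the restriction of $\sigma$ to the district, which leaves $i$ unassigned, is stable as well. This contradicts (F2).
\end{proof}

The next proposition provides our benchmarks. Its second part adapts the arguments of \citet{ES} and \citet{PS}, using the augmented economy of \citet{GYZ}.

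\begin{proposition}\label{prop:benchmark}
In every two-district problem:
\begin{enumerate}
\item Some DA equilibrium is weakly preferred by all students to every stable matching.
\item A BM equilibrium exists. If all students are sophisticated, then the BM equilibrium outcomes are exactly the stable matchings.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, enroll students according to the student-optimal stable matching, and use it as both $\mu_0$ and $\sigma$ in Lemma~\ref{lem:certificate}.

For the second, let the \emph{tier} of a student at $s$ be $1$ if she is sophisticated, and otherwise the position of $s$ in her ranking of its district. Reorder priorities by tier, keeping the original order within tiers, and let $\nu$ be stable for these priorities. Enroll students according to $\nu$, and let each sophisticated student $i$ list only $\nu(i)$, or nothing if she is unassigned. By induction on rounds, BM produces $\nu$: a student who applies to a school $s$ that she prefers to her $\nu$-school finds that $\nu(s)$ was accepted earlier, or applies in the same round with higher priority. No deviation helps. A school that a sophisticated student prefers receives an application of higher priority in round $1$. A sincere student who moves leaves the run in her new district unchanged until she is accepted, so every school that she prefers rejects her.

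If all students are sophisticated, the priorities are unchanged, so every stable matching arises. Conversely, if $(i,s)$ blocks an outcome, then nobody with priority over $i$ applies to $s$ in round $1$, and $i$ can obtain $s$ by listing it first.
\end{proof}

\subsection{Two Uniform Models}

In both of our random models there are $n$ students, each school lies in $L$ or in $R$ with probability $1/2$, and priority orderings are uniformly random. Students' types and residences are identically distributed, and all draws are independent.

In the \emph{complete $(n,m)$ model}, there are $n+m$ schools, and each student ranks all of them in uniformly random order. All students are unconstrained, and each is sincere with a fixed probability $p\in[0,1]$. The merged market is that of \citet{AKL}.

In the \emph{uniform $(n;k)$ model} of \citet{GYZ}, there are $n$ schools, and each student has a uniformly random list of a fixed length $k$. We write $p_L$ (respectively, $p_R$) for the probability that a student is constrained and resides in $L$ (respectively, $R$).

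An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\section{Welfare}\label{sec:welfare}

In this section, we show that a DA equilibrium can be worse than every BM equilibrium for almost all students, and we determine how much worse it can be.

\subsection{Example: BM may Pareto dominate an equilibrium of DA}

Let $L=\{\ell_1,\ell_2\}$ and $R=\{r_1,r_2\}$, and let three students be sophisticated and unconstrained. Preferences are on the left, and priorities, from highest to lowest, are on the right.
\[
\begin{array}{l@{\qquad\qquad}l}
i_1:\ r_1\succ\ell_1 & \ell_1:\ i_1-i_2\\
i_2:\ \ell_1\succ r_1\succ\ell_2\succ r_2 & \ell_2:\ i_2\\
i_3:\ r_2\succ r_1 & r_1:\ i_3-i_1-i_2\\
 & r_2:\ i_2-i_3
\end{array}
\]
In the merged market, even school-proposing DA gives each student her first choice. This is therefore the only stable matching, and the only BM equilibrium outcome.

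Now let both districts use DA, with $i_1$ enrolled in $L$ and the others in $R$. Then $i_1$ gets $\ell_1$ and $i_2$ gets $r_1$, their second choices, while $i_3$ gets $r_2$. If $i_2$ moves, she gets $\ell_2$. If $i_1$ moves, she displaces $i_2$ from $r_1$, who displaces $i_3$ from $r_2$, who takes $r_1$ from $i_1$. So this is an equilibrium. In the merged market, the spare seat $\ell_2$ would have ended this chain of rejections. Here it cannot, because it is in the other district.

\subsection{Large-Market Analysis}

Throughout this section, $\Lambda=\ln n$. We have not tried to optimize powers of $\Lambda$.

\begin{theorem}\label{thm:welfare}
Let $m=m(n)\ge1$ and $\rho=\rho(n)$ satisfy $\Lambda^{50}\le\rho\le n/(m\Lambda^{50})$, and let $p\in[0,1]$. In the complete $(n,m)$ model, w.h.p.\ there is a strict DA equilibrium whose outcome $\mu$ assigns every student and has the following properties.
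\begin{enumerate}
\item For every matching $\beta$ that is stable or is the outcome of a BM equilibrium, all but $o(n)$ students strictly prefer $\beta$ to $\mu$. The $o(n)$ term does not depend on $\beta$.
\item The average rank in $\mu$ is between $\rho/\Lambda^{12}$ and $2\rho$.
\item At least $n/2-o(n)$ students belong to pairs that block $\mu$.
\end{enumerate}
\end{theorem}

The plan is as follows. We set aside $m$ schools that will stay vacant, and enroll students according to a school-optimal matching $\sigma$ of the rest. Its high cutoffs deter all moves. In each district, DA then runs until every school not set aside has an applicant. We arrange for each district to contain one school, a \emph{sentinel}, that none of its enrolled students ranks highly. The run lasts until somebody reaches the sentinel, and by then almost everyone is far down her list. The main difficulty is to keep every student away from the vacant schools, which anyone could take.

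\subsubsection{Preliminaries}

Give each student--school pair independent uniform costs $X_{is},Y_{is}\in[0,1]$. Students prefer schools with smaller $X$, and schools give priority to students with smaller $Y$. Note that $m\le n/\Lambda^{100}$. We fix the districts, and may assume that each has $n/2+o(n)$ schools. The following hold w.h.p., where in (P2) and (P3) the numbers $x,y\in[0,1]$ are chosen in advance.
\begin{enumerate}
\item[(P1)] For all $t\in[\Lambda^2/n,1]$, each student and each school is in at most $2nt$ pairs with $X\le t$, and in at most $2nt$ pairs with $Y\le t$. Each student has at least $nt/4$ schools with $X\le t$ in each district.
\item[(P2)] If $nxy=O(1/\Lambda)$, then only $o(n)$ pairs have $X\le x$ and $Y\le y$.
\item[(P3)] If $nxy\ge\Lambda^3$, then between any $n/\Lambda$ students and any $n/\Lambda$ schools there is a pair with $X\le x$ and $Y\le y$.
\end{enumerate}
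These follow, respectively, from Chernoff's bound on a geometric grid of values of $t$, from Markov's inequality, and from a union bound with total failure probability at most $2^{3n}e^{-n\Lambda}$. By (P1), a school of cost $X\ge\Lambda^2/n$ has rank between $nX/2$ and $2nX$.

The following lemma, proved in Appendix~\ref{app:welfare}, handles the benchmarks.

\begin{lemma}\label{lem:bm}
W.h.p., in every stable matching and every BM equilibrium outcome, all but $O(n/\Lambda)$ students are assigned at cost $X\le\Lambda^4/n$.
\end{lemma}

We reveal costs gradually, by \emph{searching} regions of the unit square. A pair is \emph{exposed} once $(X_{is},Y_{is})$ has been found in a region searched for it, and is \emph{hidden} otherwise. Given the history, hidden pairs are independent, and each is uniform outside its searched region. These regions will always have area $o(1)$, so the conditional densities lie between $1$ and $2$.

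We run DA in continuous time. Each proposer has a \emph{clock} that starts at $0$. At each moment, the clock of one proposer who is not being held advances at unit speed. She proposes to a receiver when her clock reaches her cost for that receiver, which exposes the pair. Thus, while her clock runs, a hidden pair produces a proposal with receiver's cost in an interval $J$ at rate at most $2|J|$. The rate is at least $|J|$ if the region being swept has not been searched. We bound counts of proposals by comparison with Poisson processes of these rates. Within such arguments, we use (P1), (P2), and similar high-probability bounds only through their consequences for what has already been revealed, and we abandon the construction if one of these consequences fails. No conditioning on future events is involved.

\begin{lemma}\label{lem:firm}
Fix a proposer, a stopping time, and a constant $\kappa>0$. Suppose that, until the stopping time, she makes certain proposals, called \emph{firm}, at rate at least $\gamma$ whenever her clock runs in a given interval of length at least $\Lambda^2/\gamma$. Suppose also that each firm proposal, given the history when it is made, is held until the stopping time with probability at least $\kappa$. Then her clock traverses the interval by the stopping time with probability $e^{-\Omega(\Lambda^2)}$.
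\end{lemma}

\begin{proof}
To make another firm proposal, she must have had the previous one rejected. So she makes more than $j=\lfloor\Lambda^2/2\rfloor$ of them with probability at most $(1-\kappa)^j$. She traverses the interval with at most $j$ of them with probability at most $\Pr[\mathrm{Poisson}(\Lambda^2)\le j]$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:welfare}}

Set
\[
\theta=\frac{\rho}{n},\qquad \theta^+=\Lambda^2\theta,\qquad
x_0=\frac{\Lambda^{12}}{n},\qquad x_1=\frac{\Lambda^{17}}{n},\qquad
y_R=\frac{\Lambda^6}{n},\qquad y_L=\frac{\Lambda^3}{\rho}.
\]
Then $m\theta\le\Lambda^{-50}$, $x_1<\theta/2$, and $y_R<y_L=o(1)$.

\paragraph{Step 1: Choosing the vacant schools and the sentinels.}
Fix a school $w_R\in R$ and a set $C\subset L$ of $\lceil m\Lambda\rceil$ \emph{candidates}. We use the following terms.
\begin{itemize}
\item The \emph{refuge} $f(i)$ of student $i$ is her favorite school $s\in R$ with $Y_{is}\le1/2$.
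\item Student $i$ is a \emph{fan} of candidate $v$ if $X_{iv}\le x_1$.
\item Student $j$ is an \emph{exile} if $X_{jw_R}\le x_0$, or if $X_{jf(i)}\le x_1$ and $Y_{jf(i)}\le1/2$ for some fan $i\ne j$ of some candidate.
\end{itemize}
Exiles will enroll in $L$. This will make $w_R$ a sentinel and will secure each fan's refuge for her. W.h.p.\ $X_{if(i)}\le\Lambda^2/n$ for all $i$. Moreover, w.h.p.\ $\sum_iX_{if(i)}\le5$, as the terms are independent with mean $(4+o(1))/n$ and variance $O(n^{-2})$. By (P1), there are at most $2|C|\Lambda^{17}$ fans and at most $m\Lambda^{36}$ exiles.

Call a candidate $v$ \emph{good} if
\begin{enumerate}
\item[(G1)] every fan $i$ of $v$ prefers $f(i)$ to $v$, and
\item[(G2)] every exile $j$ has $X_{jv}>\theta^+$.
\end{enumerate}
Given the costs of all pairs in $R$, the candidates satisfy (G1) independently, each with probability $\prod_i(1-X_{if(i)})\ge e^{-6}$. By a union bound over the ways of being an exile, each violates (G2) with probability at most
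\[
\bigl(2\Lambda^{12}+|C|\cdot nx_1\cdot2\Lambda^{17}\bigr)\theta^+\le5\Lambda^{37}m\theta=o(1).
\]
Here we used that $i\ne j$, so that $X_{jv}$ is independent of whether $i$ is a fan. Hence w.h.p.\ there are at least $m+1$ good candidates. Let $V$ consist of the first $m$, and let $w_L$ be the next.

We also claim that w.h.p.
\begin{equation}\label{eq:exile}
\text{no exile $j$ and school $s\in R$ have $X_{js}\le\theta^+$ and $Y_{js}\le y_R$.}
\end{equation}
Indeed, the exiles are determined by the $X$-costs and the indicators of the events $Y\le1/2$. Given these, the expected number of offending pairs is at most $m\Lambda^{36}\cdot2n\theta^+\cdot2y_R=4\Lambda^{44}m\theta=o(1)$.

Give each student a \emph{threshold} $t_i$. For an exile, $t_i=\theta^+$. For any other student, $t_i$ is the minimum of $\theta$, of all $X_{iv}$ with $v\in V$, and, if $X_{iw_L}\le\theta/2$, of $X_{iw_L}$. By (G2), $t_i\le\min_{v\in V}X_{iv}$ for every student.

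The exiles, $V$, $w_L$, and the thresholds can be found by the following searches, and we continue from the history that consists of these searches alone. Search $\{X\le x_1\}$ at all candidates. For each fan, search $\{Y\le1/2\}$ in $R$ in order of increasing $X$ until her refuge is found. Search $\{X\le x_1,\,Y\le1/2\}$ at these refuges, $\{X\le x_0\}$ at $w_R$, and $\{X\le\theta^+\}$ between exiles and candidates. Finally, search $\{X\le\theta\}$ at $V$ and $\{X\le\theta/2\}$ at $w_L$.

Call a school \emph{ordinary} if it is not a candidate, the refuge of a fan, or $w_R$. Call a student \emph{ordinary} if none of her pairs is now exposed. All but $o(n)$ schools are ordinary, and so are all but $m\Lambda^{36}+2|C|\rho=o(n)$ students. We record what has been searched.
\begin{enumerate}
\item[(S1)] At an ordinary school, all pairs are hidden. Their searched regions are empty in $L$, and lie in $\{X\le\Lambda^2/n\}$ in $R$.
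\item[(S2)] An ordinary student is not an exile and has $t_i=\theta$. Outside $V$, her searched regions lie in $\{X\le\theta/2\}$.
\item[(S3)] In $R$, all searched regions lie in $\{X\le x_0\}\cup\{X\le x_1,\,Y\le1/2\}$.
\end{enumerate}

\paragraph{Step 2: A matching with high cutoffs.}
Form an \emph{auxiliary market} with all $n$ students and the $n$ schools outside $V$. A school $s\in L$ is acceptable to $i$ if and only if $X_{is}<t_i$. The schools of $R$ are acceptable to all students except the exiles. Let $\sigma$ be the outcome of school-proposing DA in this market. We claim that w.h.p.
\begin{equation}\label{eq:sigma}
\text{$\sigma$ is a perfect matching, and $y_s:=Y_{\sigma(s)s}\le y_d$ for each district $d$ and $s\in d\setminus V$.}
\end{equation}

Let schools propose to all students in priority order, with unacceptable proposals rejected. Run a clock of $R$ only when all schools of $L\setminus V$ are held. Let $M_d$ be the sum of the clocks in district $d$. Stop early as soon as one of the following occurs:
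\begin{enumerate}
\item[(a)] ordinary students have received $n/100$ proposals from $R$ with $X\le\Lambda^{-3}$;
\item[(b)] a clock in some district $d$ reaches $y_d$;
\item[(c)] $M_L$ reaches $10/\theta$;
\item[(d)] $M_R$ reaches $\Lambda^2$.
\end{enumerate}
To prove \eqref{eq:sigma}, it suffices to show that each of these stops the run with probability $o(1)$.

For (a), the expected number of such proposals before the stop is at most $2n\Lambda^{-3}\cdot\Lambda^2=o(n)$.

For (b), call an ordinary student \emph{open} if she holds no proposal with $X\le\Lambda^{-3}$. At most $|L|$ students hold proposals from $L$, so at least $n/3$ are open until the stop. By (P1), the running school has so far proposed to only $o(n)$ students. Its pairs with at least $n/4$ open students are therefore hidden. Call a proposal to an open student firm if it comes from $L$ with $X\in(\theta/2,\theta)$, or from $R$ with $X\in(\Lambda^{-3}/2,\Lambda^{-3})$. By (S2), firm proposals occur at rate at least $n\theta/8=\Lambda^3/(8y_L)$ in $L$, and at least $n\Lambda^{-3}/8=\Lambda^3/(8y_R)$ in $R$.

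A firm proposal is held when it is made. It can be displaced only from $L$ with $X<\theta$, or from $R$ with $X<\Lambda^{-3}$. The cumulative rate of such proposals to one ordinary student before the stop is at most $2\theta\cdot10/\theta+2\Lambda^{-3}\cdot\Lambda^2\le21$. Lemma~\ref{lem:firm} with $\kappa=e^{-21}$, and a union bound over schools, rule out (b).

For (c), a student who receives a firm proposal is never open again, so there are at most $n$ firm proposals. But their cumulative rate by the time $M_L=10/\theta$ is at least $5n/4$.

For (d), we show that w.h.p.\ every student receives an acceptable proposal before $M_R$ reaches $\Lambda^2$. All $n$ schools are then held, and the run is over.

Consider first the exiles. When a clock of $R$ first runs, all schools of $L\setminus V$ are held, so ordinary students have received at least $n/3$ proposals from $L$ with $X<\theta$. These occur at rate at most $2n\theta$, so w.h.p.\ $M_L\ge1/(10\theta)$ by then. For an exile $j$, disregard the time spent on the clocks of candidates and of schools that have already proposed to $j$. This is at most $(|C|+2ny_L)y_L=o(1/\theta)$. In the remaining time, $j$ receives acceptable proposals at rate at least $\theta^+$, by (S1). The probability that she receives none in $1/(20\theta)$ units of such time is at most $e^{-\Lambda^2/20}$.

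Any other student finds all of $R$ acceptable. Until she first hears from $R$, she does so at rate at least $1/2$ whenever a clock of $R$ runs, by (S3), unless the pair was exposed in Step~1. Such pairs account for time at most $2\Lambda^{17}y_R=o(1)$. So the probability that $M_R$ reaches $\Lambda^2$ before she hears from $R$ is at most $e^{-\Lambda^2/3}$. A union bound over students completes the proof of \eqref{eq:sigma}.

\paragraph{Step 3: The enrollments.}
Enroll each student $i$ in the district of $\sigma(i)$, and let $\mu$ be the outcome of DA with the true preferences and all $n+m$ schools.

The matching $\sigma$ is locally stable. Indeed, a student enrolled in $R$ finds all of $R$ acceptable in the auxiliary market. If a student $i$ enrolled in $L$ prefers $s\in L$ to $\sigma(i)$, then $X_{is}<t_i$, so $s$ lies outside $V$ and is acceptable to her in the auxiliary market. By (F1) and (F2), every student weakly prefers $\mu$ to $\sigma$, and $\mu$ fills exactly the schools outside $V$.

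Students with $X_{iw_R}\le x_0$ are exiles, and enroll in $L$. A student enrolled in $L$ with $X_{iw_L}\le\theta/2$ is not an exile, by (G2), so $X_{i\sigma(i)}<t_i\le X_{iw_L}$, and she never applies to $w_L$. Therefore,
\begin{equation}\label{eq:sentinel}
\text{$\mu$ fills $w_R$ at cost $X>x_0$, and fills $w_L$ at cost $X>\theta/2$.}
\end{equation}

\paragraph{Step 4: No student falls far behind the average.}
Let $(d,x)$ be one of $(R,x_0)$, $(R,x_1)$, and $(L,\theta/\Lambda^4)$, and put $M=nx/\Lambda^4$. In each case, $nxy_d\le1/\Lambda$ and $M\ge\Lambda^8$. Continuing from the history at the end of Step~2, run student-proposing DA in $d$. Stop early if some clock reaches $x$ or if the sum of the clocks reaches $M$. We claim that
\begin{equation}\label{eq:behind}
\text{w.h.p.\ the run is not stopped by a clock reaching $x$.}
\end{equation}

For an ordinary school $s$, the pairs exposed so far are those with $Y_{is}\le y_s$. Among the students in these pairs, only $\sigma(s)$ can apply to $s$, because $\sigma$ is locally stable and nobody goes below her $\sigma$-school. Let $\eta=1/(M\Lambda)$. Call an ordinary school $s\in d$ \emph{open} if $X_{\sigma(s)s}>x$ and $s$ has received no application with $Y\in(y_s,y_s+\eta]$. By (P2), only $o(n)$ schools fail the first condition. The expected number that fail the second before the stop is at most $2n\eta M=o(n)$. We may therefore also stop when fewer than $n/3$ schools are open, since this has probability $o(1)$.

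Call an application to an open school $s$ firm if $Y\in(y_s,y_s+\eta]$. It is held when it is made, and only another application in this range can displace it before the stop. So it survives with probability at least $e^{-2\eta M}\ge1/2$. By (P1), the running student has hidden pairs with at least $n/4$ open schools. By (S1), while her clock is in $[x/2,x]$, she makes firm applications at rate at least $n\eta/4=\Lambda^3/(4x)$. Lemma~\ref{lem:firm} and a union bound give \eqref{eq:behind}.

\paragraph{Step 5: The costs in $\mu$.}
We first show that w.h.p.
\begin{equation}\label{eq:upper}
X_{i\mu(i)}<x_1\quad\text{for every student $i$ enrolled in $R$.}
\end{equation}
Take $(d,x)=(R,x_1)$, so that $M=\Lambda^{13}$. By (S3), a school of $R$ that has no applicant yet receives one with $Y>1/2$ at rate at least $1/2$, unless the running clock is below $x_0$ or the pair was exposed in Steps~1 and~2. These exceptions take time at most $nx_0+(2\Lambda^{17}+2\Lambda^6)x_1\le M/2$. So w.h.p.\ the sum of the clocks does not reach $M$ while some school lacks an applicant. Once every school has one, the run is over, because $R$ has as many students as schools. With \eqref{eq:behind}, this gives \eqref{eq:upper}.

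Next take $(d,x)=(R,x_0)$ or $(L,\theta/\Lambda^4)$. By \eqref{eq:sentinel}, the run cannot end before some clock reaches $x$. By \eqref{eq:behind}, w.h.p.\ the sum of the clocks reaches $M$ first. An ordinary school $s\in d$ receives applications with $Y\in(y_s,y_s+\Lambda^2/M]$ at rate at least $\Lambda^2/M$, unless the running clock is below $\Lambda^2/n$ or the pair is exposed. Clocks below $\Lambda^2/n$ account for time at most $\Lambda^2$, and pairs exposed in Step~2 for time at most $2ny_dx\le1$.

There remains the time during which the running student has already applied to $s$. At any moment she has applied to at most $2nx$ schools, so the sum of these times over all $s$ is at most $2nxM$. Hence this time exceeds $M/4$ for at most $8nx=o(n)$ schools. Every other ordinary school has at least $M/2$ units of time at the stated rate, and the probability that a given school receives no such application in that much time is at most $e^{-\Lambda^2/2}$. So w.h.p.\ all but $o(n)$ schools $s\in d$ have
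\[
Y_{\mu(s)s}\le y_d+\frac{\Lambda^2}{M}\le\frac{2\Lambda^6}{nx}.
\]
By (P2), only $o(n)$ pairs with such a $Y$-cost have $X\le x/\Lambda^7$. We conclude that w.h.p., with $o(n)$ exceptions,
\begin{equation}\label{eq:lower}
X_{i\mu(i)}>\frac{\Lambda^5}{n}\ \text{ in $R$},\qquad
X_{i\mu(i)}>\frac{\theta}{\Lambda^{11}}\ge\frac{\Lambda^{39}}{n}\ \text{ in $L$}.
\end{equation}

\paragraph{Step 6: Nobody wants to move.}
We apply Lemma~\ref{lem:certificate} with $\mu_0=\mu$ and $\sigma$. Suppose that $i$ prefers to $\mu(i)$, and hence to $\sigma(i)$, a school $s$ of the other district. If $s$ belongs to the auxiliary market and is acceptable to $i$ there, then $\sigma(s)$ has priority over $i$, by the stability of $\sigma$ in that market. This covers every student enrolled in $L$ who is not an exile. If $i$ is an exile, then $X_{is}<\theta^+$, so $Y_{is}>y_R\ge y_s$ by \eqref{eq:exile}.

For $i$ enrolled in $R$, it suffices to show that $X_{i\mu(i)}\le t_i$, since then $s$ lies outside $V$ and is acceptable. If $i$ is not a fan of any school in $V\cup\{w_L\}$, then $t_i>x_1$, and \eqref{eq:upper} applies. Otherwise, $X_{if(i)}<t_i$ by (G1). Any other student $j$ who applies to $f(i)$ has $X_{jf(i)}<x_1$ by \eqref{eq:upper} and is not an exile, so $Y_{jf(i)}>1/2\ge Y_{if(i)}$. Thus $f(i)$ never rejects $i$, and $X_{i\mu(i)}\le X_{if(i)}<t_i$.

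The enrollments therefore form an equilibrium. It is strict because every student is assigned and preferences are strict.

\paragraph{Step 7: Conclusion.}
Part~1 follows from \eqref{eq:lower} and Lemma~\ref{lem:bm}.

For part~2, recall that $n/2+o(n)$ students enroll in $L$. By \eqref{eq:lower}, almost all of them have rank at least $\rho/(2\Lambda^{11})$, which gives the lower bound. Ranks are at most $2\Lambda^{17}$ in $R$, at most $2\rho$ for the students of $L$ who are not exiles, and at most $2\Lambda^2\rho$ for the at most $n/\Lambda^{64}$ exiles. So the average is at most $(1+o(1))\rho$.

For part~3, by \eqref{eq:upper} and (P2), all but $o(n)$ schools $s\in R$ have $Y_{\mu(s)s}>\Lambda^{-18}$. By (P3), all but $n/\Lambda$ students have a pair with one of these schools in which $X\le\Lambda^{39}/n$ and $Y\le\Lambda^{-18}$. By \eqref{eq:lower}, this pair blocks $\mu$ for all but $o(n)$ of the students enrolled in $L$. \qed

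\subsection{Tightness of the Welfare Loss}

The upper limit on $\rho$ in Theorem~\ref{thm:welfare} is optimal up to the power of $\Lambda$.

\begin{proposition}
Let $1\le m\le n/\Lambda^{100}$. In the complete $(n,m)$ model, w.h.p.\ the largest average rank in a DA equilibrium is between $n/(m\Lambda^{62})$ and $21n/m$.
\end{proposition}

\begin{proof}
The lower bound is Theorem~\ref{thm:welfare} with $\rho=n/(m\Lambda^{50})$. For the upper bound, note that in equilibrium no student prefers a vacant school to her outcome. She would obtain that school by enrolling in its district and listing it alone, and by (F3) she does at least as well there by being truthful. Every outcome has at least $m$ vacant schools.

For a fixed set $V$ of $m$ schools, the variables $Z_i=\min_{v\in V}X_{iv}$ are independent and satisfy $\Pr[mZ_i>t]\le e^{-t}$. Thus $\mathbb{E}[e^{mZ_i/2}]\le2$, and $\Pr[\sum_iZ_i>10n/m]\le2^ne^{-5n}$. There are at most $4^n$ sets $V$, so w.h.p.\ $\sum_iZ_i\le10n/m$ for all of them. By (P1), the average rank is then at most $20n/m+2\Lambda^2\le21n/m$.
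\end{proof}

\section{Stability}\label{sec:stability}

Theorem~\ref{thm:welfare} uses long lists and lets every student choose her district. In this section, we show that neither is needed for an equilibrium to be far from stable.

\subsection{Example: One cycle may protect many blocking pairs}

Let indices run modulo some $N\ge2$. For each $j$, there are schools $r_j\in R$ and $\ell_j,\ell'_j\in L$, and unconstrained students $i_j$ and $z_j$, with the following preferences and priorities.
\[
\begin{array}{l@{\qquad\qquad}l}
i_j:\ r_j\succ\ell_j & r_j:\ z_{j-1}-i_j-z_j\\
z_j:\ r_j\succ\ell'_j\succ r_{j+1} & \ell_j:\ i_j,\qquad \ell'_j:\ z_j
\end{array}
\]
In a stable matching, $z_j$ does no worse than $\ell'_j$, so every $i_j$ obtains $r_j$. Yet it is a DA equilibrium for every $z_j$ to enroll in $R$ and take $r_j$, and for every $i_j$ to enroll in $L$. If $i_j$ moves, then $z_j$ is pushed to $r_{j+1}$, and the rejections travel around the cycle until $z_{j-1}$ takes $r_j$. All $N$ pairs $(i_j,r_j)$ block the outcome.

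A random market is unlikely to contain a large isolated copy of this example. We instead build a long cycle inside the market. Most of its links need no change of enrollment. Occasionally we send a student such as $i_j$ to $L$ and give her seat to a student such as $z_j$, letting the rest of the market absorb the consequences. These occasional choices make the search for a cycle branch.

\subsection{Large-Market Analysis}

\begin{theorem}\label{thm:stability}
For all $p_L,p_R<1/2$ there exists $k_0$ such that for every $k\ge k_0$ there exists $\tau>0$ for which the following holds. In the uniform $(n;k)$ model, w.h.p.\ there are a DA equilibrium and at least $\tau n$ students such that each of these students obtains her first choice in every stable matching, while in the equilibrium that school goes to a student of lower priority.
\end{theorem}

When residences are symmetric, the hypothesis says only that a positive fraction of the students, however small, is unconstrained. If all students are sophisticated, then by Proposition~\ref{prop:benchmark} the $\tau n$ students obtain their first choices in every BM equilibrium.

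We generate the market by giving each student $k$ ordered \emph{slots}. Each slot independently contains a uniformly random school and a uniform \emph{score} in $[0,1]$, where a lower score means higher priority. With probability tending to $e^{-k(k-1)/2}>0$, no student has the same school in two slots, and conditioned on this event we obtain the uniform $(n;k)$ model. We may therefore estimate probabilities with independent slots, treating each slot as a separate application, and assume that there are no repetitions when verifying the equilibrium.

Run student-proposing DA in the merged market, revealing slots only as they are used, and let $\nu$ be the outcome. A slot containing an unavailable school is used up with no effect. Given this run, the unused slots are still independent and uniform. Let $y_s$ be the score of $\nu(s)$ at $s$, with $y_s=1$ if $s$ is vacant. An unused slot is \emph{successful} if its school $s$ is available to the student and its score is below $y_s$. If district $d$ is available to her, the slot is successful and in $d$ with probability
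\[
a_d=\frac1n\sum_{s\in d}y_s.
\]

The \emph{runner-up} $g(s)$ of a school $s$ is the best applicant that it rejected, if there is one. The \emph{vacancy chain} of $s$ starts at $s$ and passes from each school $s'$ to $\nu(g(s'))$. It ends at a school whose runner-up does not exist or is unassigned. The \emph{rejection chain} of a student starts with her and passes from each student to the holder in $\nu$ of the school in her first successful slot. It ends when that school is vacant or there is no such slot.

Let $\epsilon=e^{-3k}/4$ and $B=\lceil2/\epsilon\rceil+2$. A school $s\in R$ is a \emph{switch} if $\nu(s)$ is unconstrained and lists $s$ first, $g(s)$ is assigned in $L$, and the vacancy chain of $s$ ends after at most $B$ schools, all distinct. The run determines which schools are switches. We prove the following estimates in Appendix~\ref{app:stability}.

\begin{lemma}\label{lem:estimates}
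There is $c>0$, depending only on $p_L$ and $p_R$, such that for every large enough $k$ and every fixed $\alpha>0$, w.h.p.:
\begin{enumerate}
\item $a_L,a_R\ge c/\sqrt k$.
\item At most $e^{-c\sqrt k}n$ schools are vacant, and at most $e^{-c\sqrt k}n$ students use more than $k/2$ slots. Each district has at least $\epsilon n$ vacant schools.
\item The sum of $y_s$ over any set of at least $\alpha n$ schools is at least $\alpha^2n/(8k)$.
\item The sum of $y_s$ over the switches is at least $n/k^5$.
\end{enumerate}
\end{lemma}

The point is that switches are only polynomially rare in $k$, whereas the events that end a chain of rejections are much rarer.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Condition on a run of DA that satisfies Lemma~\ref{lem:estimates} with $\alpha=\delta/10$, where the constant $\delta$ is chosen below. For a student $i$, let $\nxt(i)$ be the school in her first successful slot in $R$, if there is one. Call a school \emph{bad} if it is vacant, or if its holder or its runner-up used more than $k/2$ slots. There are at most $(k+1)e^{-c\sqrt k}n$ bad schools.

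\paragraph{Step 1: A branching search.}
The \emph{footprint} of a switch consists of the schools of its vacancy chain, together with the runner-up of the last one if she exists. The footprint of any other school is that school alone. A student is the runner-up of at most $k$ schools, so each footprint meets those of at most $K=(B+1)^2k^B$ schools.

The search starts from schools that we call roots, and \emph{reveals} students, meaning all their unused slots in order. A revealed slot is \emph{clean} if the footprint of its school is disjoint from the footprints of all earlier roots and of the schools in all slots revealed earlier in the search. With $H=k^7$, we \emph{expand} a school $s^0\in R$ that is not bad as follows.
\begin{enumerate}
\item For $h=0,\dots,2H-1$, reveal $\nu(s^h)$ and let $s^{h+1}=\nxt(\nu(s^h))$.
\item Call $s^h$, for $1\le h<2H$, \emph{usable} if it is a switch and the first unused slot of $\nu(s^h)$ is successful and in $L$. Take the first two usable schools.
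\item For each of these two schools $s$, reveal the remaining students of the rejection chain of $\nu(s)$. Then reveal $g(s)$, and declare $\nxt(g(s))$ a \emph{child} of $s^0$.
\end{enumerate}
The expansion \emph{fails}, halting at once with no children, if a slot is not clean, if a required value of $\nxt$ does not exist or is bad, if there are fewer than two usable schools, or if a rejection chain needs more than $\lceil100/\epsilon\rceil$ further students.

We keep a stack of schools. At each step, we remove the top school, expand it, and push its two children if the expansion succeeds. Whenever the stack is empty, we push a new root: a school of $R$ that is not bad and whose footprint is disjoint from all those met so far. We perform at most $\delta n$ expansions, so roots exist if $\delta$ is small. Each revealed student holds a school in the footprint of a root or of a clean slot, and each slot is followed at most once. Hence no student is revealed twice, and all revealed slots are fresh.

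We claim that, whatever the history, an expansion succeeds with probability at least $0.9$. Each of the $2H+2$ values of $\nxt$ is missing or bad with probability at most $(1-a_R)^{k/2}+k(k+1)e^{-c\sqrt k}$, and the sum of these bounds tends to $0$ as $k$ grows. For each odd $h$, the first unused slot of $\nu(s^{h-1})$ is successful at a switch with probability at least $k^{-5}$. That switch is then usable with probability $a_L\ge1/k$. So the expansion fails for lack of usable schools with probability at most $\Pr[\mathrm{Bin}(k^7,k^{-6})<2]$, which also tends to $0$. Each further student of a rejection chain ends it with probability at least $\epsilon$, because either she has no unused slot or her next slot may contain a vacant school of her home district. So a chain is too long with probability at most $e^{-100}$.

Finally, an expansion reveals at most $Q$ slots, for some $Q$ depending only on $k$. It meets an unclean slot with probability at most $Q(Q+1)K\delta$. The claim follows by taking $k$ large, and then $\delta$ small.

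\paragraph{Step 2: Closing a long cycle.}
The size of the stack is at least the number of successes minus the number of failures. So w.h.p.\ it is at least $\delta n/3$ at all times after the first $\delta n/2$ expansions. The depths of the schools on the stack increase strictly from bottom to top, except that the top two may be equal. At these times, therefore, the top school has at least $\delta n/4$ ancestors.

Consider the $\lceil\delta n/10\rceil$ ancestors nearest the root. By part~3 of Lemma~\ref{lem:estimates}, the very first slot revealed in the expansion of the top school is successful at one of them with probability at least $\delta^2/(800k)$. There are linearly many opportunities, so w.h.p.\ this happens, and we stop the search at that slot.

Follow the search from this ancestor to the top school, and return along the last slot. We obtain distinct schools $s_1,\dots,s_N\in R$, indexed cyclically, and a set $T$ of at least $\delta n/10$ usable switches among them, one for each passage from a parent to a child, such that
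\[
s_{j+1}=\nxt(z_j),\qquad\text{where } z_j=
\begin{cases}g(s_j)&\text{if }s_j\in T,\\ \nu(s_j)&\text{otherwise.}\end{cases}
\]
All slots revealed in the successful expansions are clean.

\paragraph{Step 3: The enrollments.}
Modify $\nu$ as follows, for every $s\in T$. Give each school in the vacancy chain of $s$ to its runner-up, leaving it vacant if it has none. Move each student in the rejection chain of $\nu(s)$ to her first successful slot, leaving her unassigned if she has none. By cleanliness, these chains are disjoint, apart from the shared starting point of each pair, and they avoid the schools of the cycle outside $T$. So the result is a matching $\mu_0$, with $\mu_0(s_j)=z_j$. It has two properties.
\begin{enumerate}
\item[(A)] If a school rejected a student in the original run, then its holder in $\mu_0$ has at least her priority. Indeed, a school on one of these vacancy chains has received its runner-up, and every other school has a holder at least as good as in $\nu$.
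\item[(B)] If a clean slot contains an available school but is not successful, then the holder of that school in $\mu_0$ has priority over the slot's student. Indeed, this is so in $\nu$, and by cleanliness the school is on none of these vacancy chains.
\end{enumerate}
By (A), no student blocks $\mu_0$ with a school that she prefers to her $\nu$-school. Only the students of the rejection chains are worse off than in $\nu$. By (B), they do not block with the schools that they skipped. Each of them, except the first of each chain, lost her old school to a student of higher priority. Hence the only blocking pairs of $\mu_0$ are the pairs $(\nu(s),s)$ with $s\in T$.

Enroll students according to $\mu_0$, with unassigned students at home. For $s\in T$, student $\nu(s)$ enrolls in $L$, since $s$ is usable. Thus $\mu_0$ is locally stable.

\paragraph{Step 4: Nobody wants to move.}
Obtain $\sigma$ from $\mu_0$ by moving every $z_j$ from $s_j$ to $s_{j+1}$. Since her slot there is successful, $z_j$ has priority over $\nu(s_{j+1})$, and hence over $\mu_0(s_{j+1})$. So every school is weakly better off in $\sigma$ than in $\mu_0$.

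To see that $\sigma$ is locally stable, we need only consider a student $z_j$ and a school $s\in R$ that she prefers to $s_{j+1}$. If $s$ rejected her in the original run, then (A) applies. If $s=\nu(z_j)$, then $s=s_j\notin T$, and $\sigma(s)$ has priority over her. Otherwise, $s$ is in an unused slot preceding her first successful slot in $R$, and (B) applies. This last case does not arise for the student who closes the cycle, since she does so with her first unused slot.

The only pairs that block $\mu_0$ are $(\nu(s),s)$ with $s\in T$, and in each of them $\sigma(s)$ has priority over $\nu(s)$. By Lemma~\ref{lem:certificate}, the enrollments form a DA equilibrium. By (F1), its outcome gives each $s\in T$ to a student whose priority is at most that of $\mu_0(s)=g(s)$, and therefore lower than that of $\nu(s)$.

\paragraph{Step 5: Comparison with all stable matchings.}
Let $s\in T$, and suppose that a stable matching $\nu'$ does not give $i=\nu(s)$ her first choice $s$. By (F1) and (F2), $\nu'$ assigns $i$ to a later school on her list, at which she has priority over the holder in $\nu$. That slot is successful. So $i$ has a first successful slot, and weakly prefers its school $s'$ to $\nu'(i)$. By stability, $\nu'$ fills $s'$ with a student of at least her priority. By (F2), $s'$ is filled in $\nu$ as well, and its holder there has lower priority than $i$. So she too loses her school in $\nu'$.

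Repeating this argument shows that the rejection chain of $i$ never ends, although the search found its end. Hence every stable matching assigns $\nu(s)$ to $s$, and the theorem holds with $\tau=\delta/10$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\citet{GYZ} argue that a district's mechanism should be judged with its neighbors in view. Our results show that this applies to the stability and welfare arguments for DA, and that the effect can involve almost every student. A large market with independent preferences and free movement between districts need not behave like a merged match.

The failure is invisible from within a district. In the equilibria that we construct, every report is truthful, and each district's matching is stable and student-optimal for its applicants. Every student with justified envy is enrolled elsewhere. Nor can a district avoid the problem by adopting another mechanism that is stable and strategyproof for its own applicants, since DA is the only one \citep{AB}. A joint match does avoid it, which is a reason to integrate districts even when families can already choose freely among them.

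Several questions remain. We do not know whether a welfare loss like that of Theorem~\ref{thm:welfare} persists when a constant fraction of the students is constrained, or when a constant fraction of the seats is spare. For Theorem~\ref{thm:stability}, it would be interesting to find the shortest lists for which it holds, and to decide whether the fraction of students with justified envy can stay bounded away from zero as $k$ grows. Finally, our equilibria rely on students knowing that a move would fail. Since those of Theorem~\ref{thm:welfare} are strict, sufficiently small trembles do not remove them. How much uncertainty about the enrollment of others is needed to restore approximate stability is open.

\begin{thebibliography}{99}\small

\bibitem[Abdulkadiro\u{g}lu et~al.(2011)]{ACY}
A.~Abdulkadiro\u{g}lu, Y.-K.~Che, and Y.~Yasuda. Resolving conflicting preferences in school choice: The ``Boston mechanism'' reconsidered. \emph{American Economic Review}, 101(1), 2011.

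\bibitem[Abdulkadiro\u{g}lu and S\"onmez(2003)]{AS}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez. School choice: A mechanism design approach. \emph{American Economic Review}, 93(3), 2003.

\bibitem[Ajtai et~al.(1981)]{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. The longest path in a random graph. \emph{Combinatorica}, 1, 1981.

\bibitem[Alcalde and Barber\`a(1994)]{AB}
J.~Alcalde and S.~Barber\`a. Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory}, 4, 1994.

\bibitem[Arnosti(2022)]{Arnosti}
N.~Arnosti. A continuum model of stable matching with finite capacities. arXiv:2205.12881, 2022.

\bibitem[Artemov et~al.(2023)]{ACH}
G.~Artemov, Y.-K.~Che, and Y.~He. Stable matching with mistaken agents. \emph{Journal of Political Economy Microeconomics}, 1(2), 2023.

\bibitem[Ashlagi et~al.(2017)]{AKL}
I.~Ashlagi, Y.~Kanoria, and J.~D.~Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy}, 125(1), 2017.

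\bibitem[Bando(2014)]{Bando}
K.~Bando. On the existence of a strictly strong Nash equilibrium under the student-optimal deferred acceptance algorithm. \emph{Games and Economic Behavior}, 87, 2014.

\bibitem[Bir\'o et~al.(2020)]{BHRSS}
P.~Bir\'o, A.~Hassidim, A.~Romm, R.~I.~Shorrer, and S.~S\'ov\'ag\'o. The large core of college admission markets: Theory and evidence. arXiv:2010.08631, 2020.

\bibitem[Ergin and S\"onmez(2006)]{ES}
H.~Ergin and T.~S\"onmez. Games of school choice under the Boston mechanism. \emph{Journal of Public Economics}, 90, 2006.

\bibitem[Fack et~al.(2019)]{FGH}
G.~Fack, J.~Grenet, and Y.~He. Beyond truth-telling: Preference estimation with centralized school choice and college admissions. \emph{American Economic Review}, 109(4), 2019.

\bibitem[Gale and Shapley(1962)]{GS}
D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

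\bibitem[Gonczarowski et~al.(2024)]{GYZ}
Y.~A.~Gonczarowski, M.~Yin, and S.~Zhang. Multi-district school choice: Playing on several fields. arXiv:2403.04530, 2024.

\bibitem[Haeringer and Klijn(2009)]{HK}
G.~Haeringer and F.~Klijn. Constrained school choice. \emph{Journal of Economic Theory}, 144(5), 2009.

\bibitem[Immorlica and Mahdian(2005)]{IM}
N.~Immorlica and M.~Mahdian. Marriage, honesty, and stability. In \emph{Proceedings of SODA}, 2005.

\bibitem[Irving and Leather(1986)]{IL}
R.~W.~Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM Journal on Computing}, 15(3), 1986.

\bibitem[Kanoria et~al.(2020)]{KMQ}
Y.~Kanoria, S.~Min, and P.~Qian. The competition for partners in matching markets. arXiv:2006.14653, 2020.

\bibitem[Klein et~al.(2024)]{KAO}
T.~Klein, R.~Aue, and J.~Ortega. School choice with independent versus consolidated districts. \emph{Games and Economic Behavior}, 2024. arXiv:2006.13209.

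\bibitem[Knuth et~al.(1990)]{KMP}
D.~E.~Knuth, R.~Motwani, and B.~Pittel. Stable husbands. \emph{Random Structures \& Algorithms}, 1(1), 1990.

\bibitem[Kojima and Pathak(2009)]{KP}
F.~Kojima and P.~A.~Pathak. Incentives and stability in large two-sided matching markets. \emph{American Economic Review}, 99(3), 2009.

\bibitem[Krivelevich and Sudakov(2013)]{KS}
M.~Krivelevich and B.~Sudakov. The phase transition in random graphs: A simple proof. \emph{Random Structures \& Algorithms}, 43(2), 2013.

\bibitem[Ortega(2018)]{Ortega18}
J.~Ortega. Social integration in two-sided matching markets. \emph{Journal of Mathematical Economics}, 78, 2018.

\bibitem[Ortega(2026)]{Ortega26}
J.~Ortega. A note on the strategic vulnerability of the Boston mechanism in random markets. \emph{Social Choice and Welfare}, 2026. arXiv:2506.19450.

\bibitem[Pathak and S\"onmez(2008)]{PS}
P.~A.~Pathak and T.~S\"onmez. Leveling the playing field: Sincere and sophisticated players in the Boston mechanism. \emph{American Economic Review}, 98(4), 2008.

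\bibitem[Pittel(1989)]{Pittel}
B.~Pittel. The average number of stable matchings. \emph{SIAM Journal on Discrete Mathematics}, 2(4), 1989.

\bibitem[Rheingans-Yoo(2024)]{RY}
R.~Rheingans-Yoo. Large random matching markets with localized preference structures can exhibit large cores. \emph{Games and Economic Behavior}, 2024.

\bibitem[Roth and Peranson(1999)]{RP}
A.~E.~Roth and E.~Peranson. The redesign of the matching market for American physicians: Some engineering aspects of economic design. \emph{American Economic Review}, 89(4), 1999.

\bibitem[Roth and Sotomayor(1990)]{RS}
A.~E.~Roth and M.~Sotomayor. \emph{Two-Sided Matching: A Study in Game-Theoretic Modeling and Analysis}. Cambridge University Press, 1990.

\bibitem[Troyan et~al.(2020)]{TDK}
P.~Troyan, D.~Delacr\'etaz, and A.~Kloosterman. Essentially stable matchings. \emph{Games and Economic Behavior}, 120, 2020.

\bibitem[Wilson(1972)]{Wilson}
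L.~B.~Wilson. An analysis of the stable marriage assignment algorithm. \emph{BIT}, 12, 1972.

\end{thebibliography}

\newpage
\appendix

\section{Proofs Omitted from Section~\ref{sec:welfare}}\label{app:welfare}

\begin{proof}[Proof of Lemma~\ref{lem:bm}]
\citet{AKL} prove the following for uniformly random complete preferences and priorities. For any $m=m(n)\ge1$ and any fixed $\xi>0$, w.h.p.\ the sum of the students' ranks in every stable matching is at most $(1+\xi)(n+m)\ln\frac{n+m}{m}$. In our range this is $O(n\Lambda)$, so only $O(n/\Lambda)$ students have rank above $\Lambda^2$. By (P1), the others have $X\le\Lambda^4/n$. By Proposition~\ref{prop:benchmark}, this also covers BM when $p=0$.

Let $p>0$, and fix any BM equilibrium. We use two observations.
\begin{enumerate}
\item[(i)] If a school is free after round $1$, then no sophisticated student prefers it to her outcome, since she could obtain it by listing it first.
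\item[(ii)] If a school is free after round $t$, and a sincere student ranks it among the first $t$ schools of its district, then she does not prefer it to her outcome. If she is enrolled in that district, she must have been accepted before reaching it. If not, then by moving she would leave the run there unchanged until she is accepted, and so would obtain this school or a better one.
\end{enumerate}

Some school stays vacant, so by (ii) every sincere student is assigned. Suppose that $n/\Lambda$ sincere students have $X>\Lambda^4/n$. By (P1), their schools are free after round $\lfloor\Lambda^4/4\rfloor$. By (P3), one of these students has $X\le\Lambda^3/n$ at one of these schools, which is then among her first $2\Lambda^3$. This contradicts (ii).

For sophisticated students, by (i) and (P3), it suffices to show that $\Omega(n)$ schools are free after round $1$. This holds if $\Omega(n)$ students are not accepted in that round. Call a sincere student \emph{preempted} if, in each district, her favorite school is the overall favorite of a student with higher priority there. A preempted student is not accepted in round $1$ of any equilibrium, since the other student could then obtain that school by enrolling in its district and listing it first.

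To count preempted students, reveal the costs of the first $\lfloor n/2\rfloor$ students. Call a school \emph{claimed} if it is the overall favorite of one of them who has $Y\le1/2$ there. Each school is claimed with probability $1-e^{-1/4}+o(1)$. By the bounded-differences inequality, w.h.p.\ at least a fifth of each district is claimed. Each remaining student is then, independently and with probability at least $p/100$, a sincere student whose two district favorites are claimed and who has $Y>1/2$ at both. So w.h.p.\ $\Omega(n)$ students are preempted.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:stability}}\label{app:stability}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
Here $o(1)$ refers to $n\to\infty$ with $k$ fixed, and the constants in $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $p_L$ and $p_R$.

\paragraph{Part 3.}
W.h.p.\ at most $\alpha n/2$ of the $kn$ slots have a score below $\alpha/(4k)$. So any $\alpha n$ schools include at least $\alpha n/2$ with $y_s\ge\alpha/(4k)$.

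\paragraph{The schools' side.}
Let students enter DA one at a time. The successive applications to district $d$ can be read from a sequence, drawn in advance, of independent uniform schools of $d$ with independent uniform scores. Let $\varphi(\lambda)=\int_0^1e^{-\lambda y}\,dy$. This function is decreasing, and $1/(1+\lambda)\le\varphi(\lambda)\le1/\lambda$. By the bounded-differences inequality and a union bound, w.h.p.\ the following holds at all times. If $d$ has received $\lambda_d|d|$ applications, then
\begin{equation}\label{eq:schools}
\text{a fraction $e^{-\lambda_d}+o(1)$ of $d$ is vacant, and }a_d=\tfrac12\varphi(\lambda_d)+o(1).
\end{equation}
Since $\lambda_d\le3k$, each district always has at least $\epsilon n$ vacant schools.

\paragraph{The students' side.}
Consider the state just before the last $t=\lfloor\ln n\rfloor$ students enter. Each entrant starts a chain of applications, and each slot used ends this chain with probability at least $\epsilon$. So w.h.p.\ the $t$ chains use at most $t^2$ slots, all containing different schools. They can therefore be coupled w.h.p.\ with $t$ independent copies of the chain started by one entrant into this state, and no entrant is later displaced. They change $\lambda_d$ and $a_d$ by $o(1)$.

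The outcome of DA and the set of applications made do not depend on the order of entry, so the last $t$ students are a uniform sample of all students. By the law of large numbers, applied to the sample and to the independent copies, the fraction of all students with any of the properties considered below is w.h.p.\ within $o(1)$ of the corresponding probability for one entrant. Each slot of an entrant is successful with probability $a_L$, $a_R$, or $a=a_L+a_R$, according to her type.

\paragraph{Parts 1 and 2.}
Denote by $+$ the district with the larger $\lambda_d$, and by $-$ the other. There are as many unassigned students as vacant schools, so
\begin{equation}\label{eq:balance}
e^{-\lambda_+}\le(1-a_+)^k+o(1)\qquad\text{and}\qquad(1-a)^k\le e^{-\lambda_-}+o(1).
\end{equation}
The first inequality and \eqref{eq:schools} give $2\lambda_+(1+\lambda_+)\ge k-o(1)$, so $\lambda_+\ge\sqrt k/2$ for large $k$. An unconstrained entrant is assigned in district $+$ with probability at most $a_+/a$. Counting the students assigned there gives
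\[
\tfrac12\bigl(1-e^{-\lambda_+}\bigr)\le p_++\frac{a_+}{a}+o(1).
\]
As $p_+<1/2$, it follows for large $k$ that $a_+=\Omega(a)$. By \eqref{eq:schools}, $1+\lambda_-=\Omega(\lambda_+)$, and so $\lambda_-=\Theta(\lambda_+)$. Now $a\le1/\lambda_-+o(1)\le1/2$, so $(1-a)^k\ge e^{-2ka}$. The second inequality in \eqref{eq:balance} then gives $\lambda_-^2\le2k+o(1)$.

Thus both $\lambda_d$ are $\Theta(\sqrt k)$, and both $a_d$ are $\Theta(1/\sqrt k)$. The fraction of vacant schools is $e^{-\Omega(\sqrt k)}$. The fraction of students who use more than $k/2$ slots is at most $(1-\min_da_d)^{\lfloor k/2\rfloor}+o(1)=e^{-\Omega(\sqrt k)}$.

\paragraph{Part 4.}
By part~2 and because $p_R<1/2$, there are $\Omega(n)$ schools of $R$ held by unconstrained students who have an unused slot. An entrant is unconstrained with probability $1-p_L-p_R>0$. By part~3, her first slot displaces one of these students with probability $\Omega(1/k)$. The next slot of the displaced student is successful in $L$ with probability $a_L=\Omega(1/\sqrt k)$. With probability at least $1/2$, the chain then ends within $2/\epsilon$ further slots.

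When no school is hit twice, each displaced student becomes the runner-up of the school that she left. So the vacancy chain of the entrant's school retraces this chain, and that school is a switch. Hence w.h.p.\ there are $\Omega(k^{-3/2})\,n$ switches. By part~3, their values $y_s$ sum to $\Omega(k^{-4})\,n$, which is at least $n/k^5$ for large $k$.
\end{proof}

\end{document}
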